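\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\sw#1{{\sb{(#1)}}}
\def\ot{\otimes}
\def\eps{\varepsilon}
\def\id{\mathrm{id}}
\def\co{\mathrm{co}}
\def\CC{\mathbb{C}}
\def\cO{\mathcal{O}}
\def\cY{\mathcal{Y}}
\def\cD{\mathcal{D}}
\def\cP{\mathcal{P}}
\def\fm{\mathfrak{m}}
\def\fp{\mathfrak{p}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\inj}{inj}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\swapnumbers
\newtheorem{statement}{}

\begin{document}

\title[Hopf-cyclic cohomology for quantum groups]{A universal coefficient theorem for Hopf-cyclic cohomology over quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=U_q(\mathfrak g)$, with $\mathfrak g$ semisimple and $0<q<1$. The periodic Hopf-cyclic cohomology of an integrable $H$-module algebra, with coefficients in an arbitrary stable anti-Yetter-Drinfeld contramodule $M$, is shown to depend only on the invariants $M^H$, viewed as a module over the representation ring. This yields a substitute for the Cartan homotopy formula. It also determines the periodic Hopf-cyclic and twisted cyclic cohomology of every compact quantum homogeneous space in terms of its fusion rules.
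\end{abstract}
\maketitle

\begin{statement} {\bf Introduction.}
Brzezi\'nski \cite{Brz} enlarged the class of coefficients for Hopf-cyclic cohomology \cite{CM}, \cite{HKRS} to stable anti-Yetter-Drinfeld contramodules, and asked how useful they are in noncommutative geometry. He tied the answer to computable examples and to structural results, such as cup products and homotopy formulae. Cup products were constructed in \cite{Ran}. This note addresses the other two points for the Drinfeld--Jimbo quantum groups, by determining how the periodic theory depends on the coefficients.

Let $H=U_q(\mathfrak g)$, let $R$ be its complexified representation ring, and let $A$ be an integrable $H$-module algebra. The equivariant cyclic complex $C^G(A)$ of $A$ consists of $R$-modules. The main result, Theorem~\ref{thm.uct}, is a natural isomorphism
$$
HP^*_H(A,M)\;\cong\; HP^*\bigl(\Hom_R(C^G(A),M^H)\bigr)
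$$
for every stable anti-Yetter-Drinfeld contramodule $M$. No finiteness is assumed of $A$ or $M$. There are three consequences.
\begin{enumerate}
\item The periodic cyclic cohomology of $A$, twisted by a point of the maximal torus, depends only on the Weyl orbit of that point. This is so although the Weyl group need not act on $A$ (Theorem~\ref{thm.twist}).
\item For the modular twist this cohomology is computed by $H$-invariant cochains (Theorem~\ref{thm.twist}). At $q=1$ this is what the Cartan homotopy formula gives. That proof does not deform, as the root vectors no longer act by derivations.
\item For a compact quantum homogeneous space, all these groups are Ext-groups over the polynomial ring $R$, read off from the fusion rules (Theorem~\ref{thm.hom}).
\end{enumerate}

Earlier computations concern particular algebras. The untwisted cyclic homology of quantized coordinate rings was found in \cite{MNW} for $SU(2)$, and in \cite{FT} for all types and generic parameter. The twisted theory of \cite{KMT} was computed for quantum $SL(2)$ in \cite{HK} and for the Podle\'s spheres in \cite{Had}. In higher rank, particular twisted Hochschild classes of flag manifolds are constructed in \cite{Mat}. Hopf-cyclic cohomology of $U_q(\mathfrak g)$ itself, with one-dimensional coefficients, is studied in \cite{Cra}, \cite{KS}. We know of no earlier result of this kind for arbitrary coefficients or arbitrary module algebras. For ordinary groups, the analogous picture is the localization of equivariant cyclic homology over conjugacy classes \cite{BlGe}, \cite{BZN}, \cite{Chen}.

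The proof uses the description of equivariant cyclic theory by complexes of anti-Yetter-Drinfeld objects, due to Voigt \cite{Voi} and Shapiro \cite{Sha}. Stability is an equation $\theta=1$ for a central element $\theta$. The new point is that this hypersurface is homologically regular on the modules without invariants (Theorem~\ref{thm.van}). We deduce this from the known representation theory of complex quantum groups.

The ground field is $\CC$, algebras are unital, and $0<q<1$. Throughout, $G$ is a connected, simply connected, semisimple group of rank $r\geq 1$, with Lie algebra $\mathfrak g$, maximal torus $T$ and Weyl group $W$. A weight $\mu$ defines a character $e^\mu$ of $T$, $t\mapsto t^\mu$, and a point $q^\mu\in T$ with $(q^\mu)^\nu=q^{(\mu,\nu)}$. The dominant weight in $W\mu$ is $\mu^+$. We write $\cO=\cO_q(G)$ for the quantized coordinate ring and $\pi:\cO\to\CC[T]$ for the restriction map. Through $\pi$, points of $T$ are characters of $\cO$. Comodules are right $\cO$-comodules, with coaction $v\mapsto v\sw0\ot v\sw1$, coinvariants $V^\co$, weight spaces $V[\mu]$ and colinear maps $\Hom^\cO(V,V')$. Every comodule is a direct sum of the simple comodules $V_\lambda$. A left $H$-module is {\em integrable} if its action comes from a coaction, $h\cdot v=v\sw0\,v\sw1(h)$. The antipode is denoted by $S$, and the periodicity operator of cyclic cohomology by $u$, so that $HP^*=\varinjlim_u HC^*$.
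\end{statement}

\begin{statement} {\bf The integrable part of a contramodule.}
A {\em stable anti-Yetter-Drinfeld contramodule} (left-left, in the terminology of \cite{Brz}) is a left $H$-module $M$ with a linear map $\alpha:\Hom(H,M)\to M$ such that
\begin{gather*}
\alpha\bigl(h'\mapsto\alpha(h\mapsto f'(h\ot h'))\bigr)=\alpha\bigl(h\mapsto f'(h\sw1\ot h\sw2)\bigr),\qquad \alpha(\eps(-)m)=m,\\
h\cdot\alpha(f)=\alpha\bigl(h\sw2\cdot f(S^{-1}(h\sw1)(-)h\sw3)\bigr),\qquad \alpha(h\mapsto h\cdot m)=m,
\end{gather*}
for all $f\in\Hom(H,M)$, $f'\in\Hom(H\ot H,M)$ and $m\in M$. For an $H$-module algebra $A$, the spaces $C^n_H(A,M)=\Hom_H(A^{\ot n+1},M)$ form a cocyclic module \cite[Theorem~2]{Brz}. Its cofaces, other than the last, multiply adjacent arguments, its codegeneracies insert $1$, and
$$
\tau_n(f)(a^0,\dots,a^n)=\alpha\bigl(f((-)\cdot a^n,a^0,\dots,a^{n-1})\bigr).
$$
From now on $A$ is integrable, so it is an $\cO$-comodule algebra.

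Let $\cY$ be the category of anti-Yetter-Drinfeld $\cO$-modules. Its objects are right $\cO$-modules and comodules $N$ in which the coaction on a product is
\begin{equation}\label{ayd}
n\varphi\;\longmapsto\; n\sw0\varphi\sw2\ot S^{-1}(\varphi\sw1)\,n\sw1\,\varphi\sw3 .
\end{equation}
By \eqref{ayd}, $\theta(n)=n\sw0n\sw1$ is a natural endomorphism of the objects of $\cY$. An object is {\em stable} if $\theta=\id$. For a stable $N$, the spaces $C^n(A,N)=\Hom^\cO(A^{\ot n+1},N)$ form a cocyclic module with
$$
\tau_n(f)(a^0,\dots,a^n)=f(a^n\sw0,a^0,\dots,a^{n-1})\,a^n\sw1 .
$$
It depends exactly on $N$, since comodules are semisimple. We denote its cohomology by $HC^*(A,N)$ and $HP^*(A,N)$.

\begin{lemma}\label{lem.int}
Let $M$ be a stable anti-Yetter-Drinfeld contramodule and $N$ its largest integrable submodule. With the action $n\varphi=\alpha(\varphi(-)n)$, the comodule $N$ is a stable object of $\cY$. Moreover, $N^\co=M^H$ and $C^*_H(A,M)=C^*(A,N)$.
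\end{lemma}

\begin{proof}
The first two axioms say that the formula defines a right $\cO$-action on $M$. For $n\in N$, the third gives
$$
h\cdot(n\varphi)=n\sw0\varphi\sw2\;\bigl(S^{-1}(\varphi\sw1)n\sw1\varphi\sw3\bigr)(h).
$$
Hence $n\varphi\in N$ and \eqref{ayd} holds. The fourth axiom reads $n\sw0n\sw1=n$. Finally, $H$-linear maps from integrable modules to $M$ take values in $N$, and the two formulae for $\tau_n$ agree.
\end{proof}

It is thus enough to treat stable objects of $\cY$. For a comodule $V$, let $F(V)=V\ot\cO$ be the free right $\cO$-module, with the coaction extended from $V$ by \eqref{ayd}. Then
$$
\Hom_\cY(F(V),N)=\Hom^\cO(V,N),
$$
so the $F(V_\lambda)$ are small projective generators of $\cY$. The algebra $R=\mathrm{End}_\cY(F(\CC))=F(\CC)^\co$ is spanned by the characters $\chi_V\in\cO$ of finite-dimensional comodules. Through $\pi$ it is identified with $\CC[T]^W$, a polynomial ring in $r$ variables. It acts on $N^\co=\Hom_\cY(F(\CC),N)$ by restriction of the $\cO$-action. We write $\CC_t$ for the one-dimensional module, over $\CC[T]$ or $R$, given by evaluation at $t$.
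\end{statement}

\begin{statement} {\bf Principal series.}\label{sec.ps}
For a weight $\mu$ and $t\in T$, set
$$
I(\mu,t)=\{\psi\in\cO\;|\;\pi(\psi\sw1)\ot\psi\sw2=e^\mu\ot\psi\}.
$$
This is an object of $\cY$. The coaction is the coproduct, and $\varphi\in\cO$ acts by $\psi\mapsto t(\varphi\sw2)\,S^{-1}(\varphi\sw1)\,\psi\,\varphi\sw3$.

For $Y\in\cY$, put $J(Y)=Y\ot_\cO\CC[T]$. By \eqref{ayd}, the weight decomposition of $Y$ descends to a decomposition of $J(Y)$ into $\CC[T]$-submodules $J(Y)[\mu]$. The map $\theta$ acts on $J(Y)[\mu]$ as multiplication by $e^\mu$, and $J(F(V))[\mu]=V[\mu]\ot\CC[T]$. Composition with the counit gives a natural isomorphism
\begin{equation}\label{frob}
\Hom_\cY(Y,I(\mu,t))\cong\Hom_{\CC[T]}(J(Y)[\mu],\CC_t),
\end{equation}
whose inverse sends $f$ to $y\mapsto f(y\sw0)y\sw1$. It follows that:
\begin{itemize}
\item $\theta$ acts on $I(\mu,t)$ by the scalar $t^\mu$;
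\item $V_\lambda$ has multiplicity $\dim V_\lambda[\mu]$ in $I(\mu,t)$, so $V_{\mu^+}$ occurs once, and every other $V_\lambda$ that occurs has $\lambda>\mu^+$ in the dominance order;
\item $I(\mu,t)^\co=0$ for $\mu\neq0$, and $I(0,t)^\co=\CC_t$.
\end{itemize}

Call an object {\em admissible} if every $V_\lambda$ has finite multiplicity in it. Twisting the action by a modular character identifies $\cY$ with the category of Yetter-Drinfeld modules, that is, of integrable modules over the complex quantum group. The $I(\mu,t)$ become its principal series. We use the following known results.

\begin{enumerate}
\item[(F1)] The algebra $\cO$ is noetherian and has finite global dimension, which we denote by $g$.
\item[(F2)] For every comodule $V$, the $R$-module $F(V)^\co$ is projective.
\item[(F3)] The algebra $Z=R\ot R$ acts on the objects of $\cY$ by natural endomorphisms. It acts on $I(\mu,t)$ by evaluation at $(tq^{\mu},tq^{-\mu})$. For finite-dimensional $V$ and $V'$, the $Z$-module $\Hom_\cY(F(V),F(V'))$ is finitely generated.
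\item[(F4)] Every simple admissible object of $\cY$ is isomorphic, for some $\mu$ and $t$, to the simple subquotient $L(\mu,t)$ of $I(\mu,t)$ that contains $V_{\mu^+}$.
\end{enumerate}

For (F1) see \cite[Chapter~I.8]{BG2}, \cite[Section~2]{BG1} and \cite{GZ}. (The global dimension is that of the trivial module, which survives in the localization of $\cO$ to the big cell, an iterated skew polynomial and Laurent ring.) Statement (F2) and the last sentence of (F3) are the separation of variables theorem \cite{JL1}, \cite{Bau}, \cite[Chapter~3]{VY}. The two copies of $R$ in (F3) are the left and right copies of the centre of $U_q(\mathfrak g)$. Explicitly, $\chi\in R$ acts by $n\mapsto n\sw0\chi\sw1\,\mathbf r^\pm(n\sw1,\chi\sw2)$, where $\mathbf r^\pm$ are the two universal $r$-forms, normalized by $a\sw1b\sw1\mathbf r(a\sw2,b\sw2)=\mathbf r(a\sw1,b\sw1)b\sw2a\sw2$. The central characters in (F3) and the classification (F4) go back to \cite{JL2}. For real $q$ they are proved in \cite[Chapter~6]{VY}; see also \cite{Ara}.

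An object of $\cY$ is a quotient of some $F(V)$ with $\dim V<\infty$ exactly when it is finitely generated over $\cO$. Such objects are noetherian by (F1). Their multiplicity spaces $\Hom^\cO(V_\lambda,-)$ are finitely generated over $Z$ by (F3). Hence a finitely generated object killed by a maximal ideal of $Z$ is admissible.

\begin{lemma}\label{lem.block}
Let $\fm$ be a maximal ideal of $Z$, and let $\Omega_\fm$ be the set of weights $\mu$ such that $\fm$ kills $I(\mu,t)$ for some $t$. Then $|\Omega_\fm|\leq|W|^2$, and every admissible object killed by $\fm$ has finite length.
\end{lemma}

\begin{proof}
The ideal $\fm$ determines the $W$-orbits of $tq^\mu$ and $tq^{-\mu}$. This leaves at most $|W|^2$ values for $q^{2\mu}$, and $\mu\mapsto q^{2\mu}$ is injective. Now let $N$ be admissible and killed by $\fm$. Every non-zero subquotient of $N$ has a simple subquotient. By (F4), the latter contains $V_{\mu^+}$ for some $\mu\in\Omega_\fm$. So the length of $N$ is at most the sum of the multiplicities of these finitely many comodules.
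\end{proof}
\end{statement}

\begin{statement} {\bf Cyclic cohomology as an Ext-group.}
A {\em mixed complex in $\cY$} is a graded object with morphisms $b$ and $B$, of degrees $-1$ and $1$, such that
$$
b^2=B^2=0,\qquad bB+Bb=1-\theta .
$$
Let $\cD$ be the full subcategory of $\cY$ on the objects $F(V_\lambda)$, so that $\cY$ is the category of $\cD$-modules. Mixed complexes in $\cY$ are the dg modules over the dg category
$$
\Lambda=\cD[\xi],\qquad \deg\xi=1,\quad \xi^2=0,\quad d\xi=1-\theta,
$$
with $\xi$ acting by $B$. We write $\Ext^j_\Lambda(Y,N)$ for the morphisms $Y\to N[j]$ in the derived category of $\Lambda$; see \cite{Kel}. A stable object of $\cY$ is regarded as a mixed complex in degree $0$.

For a complex $Y$ in $\cY$, let $\Lambda Y=Y\oplus\xi Y$ be the induced dg module. Killing homology degree by degree, one builds for any stable $Y$ a {\em cell resolution} $Q\to Y$ from the cells $\Lambda F(V)$, placed in degrees $\geq0$. It computes $\Ext_\Lambda^*(Y,-)$. If $Y$ is finitely generated then, by (F1), $Q$ can be taken finitely generated in each degree.

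The objects $X_n(A)=F(A^{\ot n+1})$ form a paracyclic object of $\cY$, with
$$
t_n(a^0\ot\dots\ot a^n\ot\varphi)=a^n\sw0\ot a^0\ot\dots\ot a^{n-1}\ot a^n\sw1\varphi,\qquad t_n^{n+1}=\theta .
$$
By \cite{GJ}, its normalization is a mixed complex in $\cY$, which we denote by $X(A)$. Its terms are the projective objects $F(A\ot(A/\CC)^{\ot n})$. For stable $N$, the normalized mixed complex of $C^*(A,N)$ is $\Hom_\cY(X(A),N)$.

The next lemma adapts the description of cyclic cohomology in \cite{Kas}. The operator it produces is the Eisenbud operator \cite{Eis} of the hypersurface $\theta=1$.

\begin{lemma}\label{lem.ext}
Let $N$ be stable. Then $HC^*(A,N)=\Ext^*_\Lambda(X(A),N)$. If $\Ext_\Lambda^{2k}(N,N)=0$, then $u^k=0$ on $HC^*(A,N)$ for every $A$.
\end{lemma}

\begin{proof}
For a mixed complex $Y$, define $\delta$ on $\Lambda Y$ by $\delta(y)=\xi y-By$ and $\delta(\xi y)=\xi By$. It anticommutes with $\xi$ and with the differential. Both its kernel and its image equal the kernel of the surjection $\Lambda Y\to Y$, $y+\xi y'\mapsto y+By'$. Hence
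$$
\widetilde Y=\bigoplus_{i\geq0}\Lambda Y[2i],
$$
with $\delta$ added to the differential as a map from the $i$-th summand to the $(i-1)$-st, is quasi-isomorphic to $Y$. Discarding the summand $i=0$ gives a map $\widetilde Y\to\widetilde Y[2]$. This defines a natural transformation $u_Y:Y\to Y[2]$ on the derived category, compatible with shifts up to sign.

Take $Y=X(A)$. It is bounded below and has projective terms, so $\widetilde Y$ is a semi-projective resolution. Since $\xi$ acts on $N$ by zero, $\Hom_\Lambda(\widetilde Y,N)$ is, up to signs, the total $(b,B)$-complex of $\Hom_\cY(X(A),N)$, and $u_Y$ induces the periodicity operator. By naturality, $u^k$ also acts, up to sign, as composition with $u_N^k\in\Ext_\Lambda^{2k}(N,N)$.
\end{proof}
\end{statement}

\begin{statement} {\bf Coefficients without invariants.}
Put $d=g+r+|W|^2$, and fix an integer $k$ with $2k>d$. Neither number depends on an algebra or on coefficients.

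\begin{theorem}\label{thm.van}
Let $N\in\cY$ be stable, with $N^\co=0$. Then $\Ext^j_\Lambda(Y,N)=0$ for all stable $Y$ and all $j>d$. Consequently, $u^k=0$ on $HC^*(A,N)$, and $HP^*(A,N)=0$, for every integrable $H$-module algebra $A$.
\end{theorem}

\begin{proof}
The second assertion follows from the first by Lemma~\ref{lem.ext}. For stable $N$, write $\inj N\leq m$ if $\Ext_\Lambda^j(Y,N)=0$ for all stable $Y$ and all $j>m$. The stable objects without coinvariants are closed under subquotients.

\smallskip
{\em Step 1. If $\mu\neq0$ and $t^\mu=1$, then $\inj I(\mu,t)\leq g+r-1$.}

Let $Q\to Y$ be a cell resolution. Then $Q'=J(Q)[\mu]$ is a non-negatively graded semi-free module over the dg algebra
$$
\Lambda_\mu=\CC[T][\xi],\qquad d\xi=1-e^\mu ,
$$
and \eqref{frob} gives $\Hom_\Lambda(Q,I(\mu,t))=\Hom_{\Lambda_\mu}(Q',\CC_t)$. As a complex of $\cO$-modules, $Q$ is a free resolution of $Y$. So $H_i(Q')$ is a summand of $\Tor_i^\cO(Y,\CC[T])$, and it vanishes for $i>g$.

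Since $\mu\neq0$, the element $1-e^\mu$ is not a zero divisor. Hence $\Lambda_\mu$ is quasi-isomorphic to $\Gamma=\CC[T]/(1-e^\mu)$. This is the coordinate ring of the group $\ker e^\mu$, which is smooth of dimension $r-1$. Thus $\Gamma$ has global dimension $r-1$. The complex $Q''=\Gamma\ot_{\Lambda_\mu}Q'$ consists of free $\Gamma$-modules and has the same homology as $Q'$. Therefore
$$
\Hom_{\Lambda_\mu}(Q',\CC_t)=\Hom_\Gamma(Q'',\CC_t)
$$
has no cohomology above degree $g+r-1$.

\smallskip
{\em Step 2. If $N$ is stable, admissible, killed by a maximal ideal $\fm\subset Z$, and $N^\co=0$, then $\inj N\leq d$.}

By Lemma~\ref{lem.block} and (F4), we may assume that $N=L(\mu,t)$. Let $\ell(\mu)$ be the number of $\nu\in\Omega_\fm$ with $\nu^+>\mu^+$. We prove by induction on $\ell(\mu)$ that
$$
\inj L(\mu,t)\leq g+r-1+\ell(\mu).
$$
This suffices, as $\ell(\mu)\leq|W|^2$.

We have $\mu\neq0$, because $N$ contains $V_{\mu^+}$ and has no coinvariants. Both $\theta$ and $Z$ act on $I=I(\mu,t)$ by scalars, and these can be read off on $N$. So $I$ is stable and killed by $\fm$. It has no coinvariants, and it has finite length by Lemma~\ref{lem.block}. Choose subobjects $N_1\subset N_2\subset I$ with $N_2/N_1=N$.

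Let $L(\nu,s)$ be a composition factor of $N_1$ or of $I/N_2$. It does not contain $V_{\mu^+}$, which occurs in $I$ only once. Hence $\nu^+>\mu^+$ and $\ell(\nu)<\ell(\mu)$. If $\ell(\mu)=0$, there are no such factors, so $N=I$ and Step~1 applies. Otherwise, by induction, $\inj N_1$ and $\inj(I/N_2)$ are at most $g+r-2+\ell(\mu)$. The claim now follows from Step~1 and the exact sequences
\begin{gather*}
\Ext_\Lambda^{j-1}(Y,I/N_2)\to\Ext_\Lambda^j(Y,N_2)\to\Ext_\Lambda^j(Y,I),\\
\Ext_\Lambda^{j}(Y,N_2)\to\Ext_\Lambda^j(Y,N)\to\Ext_\Lambda^{j+1}(Y,N_1).
\end{gather*}

\smallskip
{\em Step 3. The theorem holds when $Y$ is finitely generated.}

Fix $Y$ and $j>d$, and put $E(N)=\Ext^j_\Lambda(Y,N)$. Compute $E$ with a cell resolution that is finitely generated in each degree. This shows that $E$ commutes with directed unions, and that $E(N)$ is a finitely generated $Z$-module whenever $N$ is finitely generated. So we may assume that $N$ is finitely generated.

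Suppose that $E(N)\neq0$. Since $N$ is noetherian, we may replace it by a quotient and assume that $E$ vanishes on all proper quotients of $N$. Let $z\in Z$ with $zN\neq0$. Then $E(N/zN)=0$. If $z$ had a non-zero kernel on $N$, then $zN$ would also be a proper quotient of $N$. The exact sequence $E(zN)\to E(N)\to E(N/zN)$ would then force $E(N)=0$.

So every element of $Z$ acts on $N$ either by zero or injectively, and the annihilator $\fp$ of $N$ is prime. It is not maximal, by Step~2. For $z\notin\fp$, the sequence $0\to N\xrightarrow{z}N\to N/zN\to0$ shows that $zE(N)=E(N)$. Every maximal ideal containing $\fp$ contains such a $z$. By Nakayama's lemma, the finitely generated $Z/\fp$-module $E(N)$ is zero, a contradiction.

\smallskip
{\em Step 4. The theorem holds for every $Y$.}

We use Auslander's argument \cite{Aus}. Write $Y$ as the union of a continuous well-ordered chain of subobjects $Y_\beta$, with $Y_0=0$ and each $Y_{\beta+1}/Y_\beta$ finitely generated. Choose a homotopically injective resolution $\mathcal I$ of $N$ which is injective as a graded $\Lambda$-module. Let $f\in\Hom_\Lambda(Y,\mathcal I)$ be a cocycle of degree $j>d$.

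We construct compatible primitives $f_\beta$ of the restrictions $f|_{Y_\beta}$. At a limit ordinal, take the union. Given $f_\beta$, extend it to a graded $\Lambda$-linear map $f'$ on $Y_{\beta+1}$. The cocycle $f-df'$ factors through $Y_{\beta+1}/Y_\beta$, where it has a primitive by Step~3. Adding this primitive to $f'$ gives $f_{\beta+1}$. The union of all the $f_\beta$ is a primitive of $f$.
\end{proof}
\end{statement}

\begin{statement} {\bf The universal coefficient theorem.}
The map $\theta$ is the identity on coinvariants. Hence
$$
C^G(A)=X(A)^\co
$$
is an ordinary mixed complex of $R$-modules, with projective terms by (F2). It is the equivariant cyclic complex of $A$ (compare \cite{NT} and Lemma~\ref{lem.cat} below). Restriction to coinvariants is a map of mixed complexes
\begin{equation}\label{res}
\Hom_\cY(X(A),N)\longrightarrow\Hom_R(C^G(A),N^\co).
\end{equation}

\begin{theorem}\label{thm.uct}
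For every integrable $H$-module algebra $A$ and every stable $N\in\cY$, the map \eqref{res} induces an isomorphism in periodic cyclic cohomology. In cyclic cohomology, its kernel and cokernel are killed by $u^{2k}$. In particular, for every stable anti-Yetter-Drinfeld contramodule $M$,
$$
HP^*_H(A,M)\cong HP^*\bigl(\Hom_R(C^G(A),M^H)\bigr),
$$
naturally in $A$ and $M$.
\end{theorem}

\begin{proof}
In terms of $\cD$-modules, the exact functor $(-)^\co$ is evaluation at the object $F(\CC)$. It therefore has a right adjoint $K$, given on an $R$-module $E$ by
$$
\Hom^\cO(V_\lambda,K(E))=\Hom_R(F(V_\lambda)^\co,E).
$$
In particular, $K(E)^\co=E$. By adjunction, an endomorphism of $K(E)$ is determined by its action on coinvariants. Applied to $\theta$, this shows that $K(E)$ is stable.

The unit $\eta:N\to K(N^\co)$ is an isomorphism on coinvariants. So its kernel $N'$ and its cokernel $N''$ are stable and have no coinvariants. By adjunction again, \eqref{res} is the map $\Hom_\cY(X(A),\eta)$. Apply the exact functor $\Hom_\cY(X(A),-)$ to
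$$
0\to N'\to N\to\eta(N)\to0,\qquad 0\to\eta(N)\to K(N^\co)\to N''\to0 .
$$
By Theorem~\ref{thm.van} and the long exact sequences, each of the maps $N\to\eta(N)$ and $\eta(N)\to K(N^\co)$ induces a map in cyclic cohomology whose kernel and cokernel are killed by $u^k$. This proves the assertions about \eqref{res}. The last assertion follows from Lemma~\ref{lem.int}.
\end{proof}

No smaller invariant of the coefficients would do, since $HP^0_H(\CC,M)=M^H$. Write $HP^*_G(A)$ for the periodic cohomology of the linear dual of $C^G(A)$. It is an $R$-module.

\begin{corollary}\label{cor.ss}
A morphism of stable coefficients induces an isomorphism in periodic cohomology for all $A$ if and only if it is bijective on invariants. If $E=N^\co$ is finite-dimensional, there is a convergent spectral sequence, concentrated in the columns $0\leq p\leq r$,
$$
\Ext^p_R\bigl(E^*,HP^i_G(A)\bigr)\;\Longrightarrow\;HP^{p+i}(A,N).
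$$
\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{thm.uct} and the case $A=\CC$. For the second, write $\Hom_R(C^G(A),E)=\Hom_R(E^*,C^G(A)^*)$. The terms of $C^G(A)^*$ are injective $R$-modules, by (F2). So $E^*$ may be replaced by a resolution of length at most $r$ by finitely generated projective modules. Filter by the degree in that resolution.
\end{proof}
\end{statement}

\begin{statement} {\bf Twisted cyclic cohomology and invariant cochains.}
A point $t\in T$ acts on $A$ by the automorphism $t\cdot a=a\sw0\,t(a\sw1)$. The {\em twisted} cocyclic module $C^*_t(A)$ of \cite{KMT} consists of the $t$-invariant linear functionals on $A^{\ot n+1}$, with
$$
\tau_n(f)(a^0,\dots,a^n)=f(t\cdot a^n,a^0,\dots,a^{n-1}).
$$
Its periodic cohomology is denoted by $HP^*_t(A)$. For $t=1$ this is the ordinary periodic cyclic cohomology of $A$.

Let $\sigma\in T$ be the modular character, which satisfies $\sigma(\varphi\sw2)S^{-1}(\varphi\sw1)\varphi\sw3=\sigma(\varphi)1$. It equals $q^{\pm2\rho}$, where $\rho$ is half the sum of the positive roots and the sign depends on conventions. The constants form a stable subobject $\CC_\sigma\subset I(0,\sigma)$. This is the coefficient module of the modular pair in involution of \cite{CM}. The complex $C^*(A,\CC_\sigma)$ consists of the $H$-invariant cochains in $C_\sigma^*(A)$.

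\begin{theorem}\label{thm.twist}
Let $A$ be an integrable $H$-module algebra.
\begin{enumerate}
\item For every $t\in T$, there is a natural isomorphism
$$HP^*_t(A)\cong HP^*\bigl(\Hom_R(C^G(A),\CC_t)\bigr).$$
In particular, $HP^*_t(A)\cong HP^*_{wt}(A)$ for all $w\in W$.
\item The inclusion of $H$-invariant cochains induces an isomorphism $HP^*(A,\CC_\sigma)\cong HP^*_\sigma(A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Decompose $A^{\ot n+1}$ into weight spaces and use \eqref{frob}. This gives an isomorphism of cocyclic modules
$$
C^*_t(A)\cong\prod_{\mu:\;t^\mu=1}C^*(A,I(\mu,t)).
$$
Cyclic cohomology commutes with products. By Theorem~\ref{thm.van}, the same power $u^k$ kills the cyclic cohomology of every factor with $\mu\neq0$. Hence $HP_t^*(A)=HP^*(A,I(0,t))$.

Since $I(0,t)^\co=\CC_t$, and this $R$-module depends only on $Wt$, assertion (1) follows from Theorem~\ref{thm.uct}. The inclusion $\CC_\sigma\subset I(0,\sigma)$ is bijective on coinvariants, so (2) follows from Corollary~\ref{cor.ss}.
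\end{proof}

If $t$ lies in the group $T_0$ of group-like elements of $H$ that come from $T$, then $I(0,t)$ is the integrable part of an explicit contramodule. It is the space $M_t$ of linear functionals $m$ on $H$ with $m(sx)=m(x)$ for all $s\in T_0$ and $x\in H$, with the structure
$$
(h\cdot m)(x)=m(xh),\qquad \alpha(f)(x)=f\bigl(S^{-1}(x\sw1)\,t\,x\sw3\bigr)(x\sw2).
$$
In particular, $HP_H^*(A,M_1)$ is the ordinary periodic cyclic cohomology of $A$.
\end{statement}

\begin{statement} {\bf Quantum homogeneous spaces.}
Let $\cP_A$ be the category of direct summands of the equivariant left $A$-modules $A\ot V$, where $V$ is a finite-dimensional comodule. Call $A$ {\em homogeneous} if $\cP_A$ is semisimple with finite-dimensional morphism spaces. The algebraic core of any ergodic action of the compact form of the quantum group on a unital C*-algebra is homogeneous, because $\cP_A$ is then a C*-category with finite-dimensional morphism spaces \cite{Boc}, \cite{DY}. This includes every coideal $*$-subalgebra of $\cO$, and so the compact quantum flag manifolds, spheres and symmetric spaces.

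The {\em fusion module} of a homogeneous $A$ is $\Phi(A)=\CC\ot K_0(\cP_A)$. The character $\chi_V\in R$ acts on it by tensoring with $V$.

\begin{lemma}\label{lem.cat}
The complex $C^G(A)$ computes the Hochschild homology of the category $\cP_A$. If $A$ is homogeneous, it is a projective resolution of the $R$-module $\Phi(A)$.
\end{lemma}

\begin{proof}
Let $e_j\mapsto\sum_ie_i\ot c_{ij}$ be the coaction on a basis of $V_\lambda$, and let $U$ be a comodule. By \eqref{ayd}, the element $\sum w_{ij}\ot c_{ji}$ of $F(U)$ is coinvariant exactly when the map $e_j\mapsto\sum_iw_{ij}\ot e_i$ is colinear. The Peter--Weyl decomposition therefore gives
$$
F(U)^\co\cong\bigoplus_\lambda\Hom^\cO(V_\lambda,U\ot V_\lambda).
$$
Take $U=A^{\ot n+1}$. By semisimplicity of comodules, composition identifies the right-hand side with
$$
\bigoplus_{\lambda_0,\dots,\lambda_n}\Hom^\cO(V_{\lambda_0},A\ot V_{\lambda_1})\ot\dots\ot\Hom^\cO(V_{\lambda_n},A\ot V_{\lambda_0}).
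$$
Each factor is a morphism space of $\cP_A$. Multiplying adjacent copies of $A$ corresponds to composing morphisms. Colinearity of the last factor shows that $t_n$ moves it to the front. So we obtain the cyclic nerve of the full subcategory on the objects $A\ot V_\lambda$. By Morita invariance, it computes the Hochschild homology of $\cP_A$.

Multiplication by $\chi_V$ corresponds to $f\mapsto f\ot\id_V$. If $\cP_A$ is semisimple, its Hochschild homology is $\Phi(A)$, in degree $0$. Projectivity of the terms is (F2).
\end{proof}

\begin{theorem}\label{thm.hom}
Let $A$ be homogeneous. For every stable anti-Yetter-Drinfeld contramodule $M$ and every $t\in T$,
\begin{align*}
HP^i_H(A,M)&\cong\bigoplus_{p\equiv i\ (\mathrm{mod}\ 2)}\Ext^p_R(\Phi(A),M^H),\\
HP^i_t(A)&\cong\bigoplus_{p\equiv i\ (\mathrm{mod}\ 2)}\Ext^p_R(\Phi(A),\CC_t).
\end{align*}
\end{theorem}

\begin{proof}
Let $E$ be an $R$-module and $E\to\mathcal J$ a finite injective resolution. Regard $\Phi(A)$ as a mixed complex in degree $0$. By Lemma~\ref{lem.cat}, both of the maps
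$$
\Hom_R(C^G(A),E)\longrightarrow\Hom_R(C^G(A),\mathcal J)\longleftarrow\Hom_R(\Phi(A),\mathcal J)
$$
are quasi-isomorphisms of mixed complexes. The last complex has $B=0$ and cohomology $\Ext^*_R(\Phi(A),E)$. Now apply Theorems~\ref{thm.uct} and~\ref{thm.twist}.
\end{proof}

The groups $\Ext^*_R(\Phi(A),\CC_t)$ are the cohomology of a Koszul complex. It is the complex of the $r$ commuting operators $\chi-\chi(t)$ on $\Phi(A)^*$, where $\chi$ runs over the fundamental characters. Here are three cases.

(1) Let $A=\cO$. Its equivariant modules are Hopf modules, so $\Phi(A)=\CC_1$, and $HP^*_H(\cO,M)$ is given by $\Ext_R^*(\CC_1,M^H)$. For the modular pair in involution this vanishes, since quantum dimensions differ from dimensions. For the contramodule $M_1$ it is $\bigwedge\CC^r$, which has the even and odd Betti numbers of $G$. So the infinite-dimensional coefficients $M_1$ recover the cohomology of $\mathfrak g$, as a graded space modulo $2$, while the one-dimensional coefficients lose all of it.

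(2) Let $A$ be the quantum flag manifold of a standard Levi subgroup $L$, with Weyl group $W_L$. Then $\cP_A$ is the representation category of the quantum group $L$. So $\Phi(A)=\CC[T]^{W_L}$, which is free of rank $|W/W_L|$ over $R$ \cite{Ste}. Hence $HP^1_H(A,M)=0$, and $HP^0_H(A,M)$ is a sum of $|W/W_L|$ copies of $M^H$. Likewise, for every $t$, the group $HP^0_t(A)$ has dimension $|W/W_L|$ and $HP^1_t(A)=0$.

(3) Two-sided twists of $\cO$ are covered as well. The following extends the periodic part of \cite{FT} to all such twists, and that of \cite{HK} to all types.

\begin{corollary}
For $s,t\in T$, twist $\cO$ by the automorphism $\varphi\mapsto s(\varphi\sw1)\varphi\sw2\,t(\varphi\sw3)$. If $s\in Wt^{-1}$, the even and odd twisted periodic cyclic cohomology groups both have dimension $2^{r-1}$. Otherwise both vanish.
\end{corollary}

\begin{proof}
The left and right coactions make $\cO$ a comodule algebra over $\cO^{\rm cop}\ot\cO\cong\cO_q(G\times G)$. By the fundamental theorem on Hopf modules, its equivariant modules are equivalent to left $\cO$-comodules. Each factor acts by tensoring with a representation or with its dual. So $\cO$ is homogeneous, and its fusion module over $R\ot R$ is the ring of functions on the graph of an automorphism of $T/W$.

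This graph is smooth of codimension $r$. By Theorem~\ref{thm.hom}, the cohomology is $\bigwedge\CC^r$ at points of the graph and zero elsewhere. If $s=t^{-1}$, then the unit and the counit commute with the twist, so the cohomology contains that of $\CC$ and is non-zero. Hence the graph consists of the pairs $(Wt^{-1},Wt)$.
\end{proof}
\end{statement}

\begin{statement} {\bf Final remarks.}
For integrable actions of Drinfeld--Jimbo quantum groups, the periodic theory sees exactly the $R$-module $M^H$ of a coefficient contramodule. The modular pair in involution detects one point of $T/W$, while ordinary periodic cyclic cohomology sits at another, and there one uses $M_1$.

The results have limits. The non-periodic groups are determined only up to the bounded $u$-torsion in Theorem~\ref{thm.uct}, and no attempt was made to optimize $d$. The restriction to real $q$ comes from the form in which (F1)--(F4) are quoted. Beyond these facts, the proof of Theorem~\ref{thm.uct} needs only the highest weight theory of comodules, characteristic zero, and that $q$ is not a root of unity. Roots of unity, non-integrable actions, and the Hopf algebras of transverse geometry are not covered.
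\end{statement}

\end{document}
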